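\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,url}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}

\title{Homomorphisms between $m$-step Solvable Galois Groups of Finitely Generated Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $K,L$ be finitely generated transcendental extensions of $\Q$ and let $m\geq3$. We prove that a homomorphism $G_K^{m+1}\to G_L^{m+1}$ is induced at depth $m$ by a unique field embedding $L_m\hookrightarrow K_m$, provided that its depth-two projection is open and does not factor through the Galois group of the constant field. For the pro-$2$ quotients this holds for all $m\geq2$. We obtain a finite-step solvable version of the hom-form of Grothendieck's birational conjecture, and show that $K$ is determined by its $3$-step solvable pro-$2$ Galois group. We also prove a $3$-step solvable pro-$2$ birational section conjecture over $K$. The main step uses Jacobi sum characters and the Manin--Mumford theorem to show that pulled-back Kummer classes have finite divisors.
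\end{abstract}
\tableofcontents

\section*{Conventions}
\begin{itemize}
\item All fields have characteristic zero. ``Finitely generated'' means finitely generated over $\Q$, and a \emph{function field} is a finitely generated field which is not a number field. We put $\Delta_K=G_{K\bar\Q}\subset G_K$. The \emph{constant field} of $K$ is $K\cap\bar\Q$.
\item $G_K^m=\Gal(K_m/K)$ is the maximal $m$-step solvable quotient of $G_K$, and $G_K^{m,\ell}=\Gal(K_{m,\ell}/K)$ is its maximal pro-$\ell$ quotient. The \emph{pro-$\ell$ version} of a statement is obtained by replacing the former groups and fields by the latter.
\item Homomorphisms and cochains are continuous. A map $\phi_n:G_K^n\to G_L^n$ induces maps $\phi_j$ for $j\leq n$, which we also regard as defined on $G_K$.
\item For a fixed prime $\ell$, the $\ell$-adic cyclotomic character is $\chi$, and $A(\eta)$ is the ring $A$ with Galois action through a character $\eta$. We put $C_n=\Q(\mu_{\ell^n})$ for $n\leq\infty$.
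\item $\kappa:F^\times\to\widehat{F^\times}=H^1(F,\Z_\ell(1))$ is the Kummer map, with target written additively. If $F$ is finitely generated, then $\mu(F)$ is finite and $F^\times/\mu(F)$ is free. Hence $\ker\kappa$ is the prime-to-$\ell$ part of $\mu(F)$, and $F^\times\otimes\Q_\ell$ embeds in $\widehat{F^\times}\otimes\Q$.
\item Given $\beta:G_K\to\Gal(N/L)$, an embedding or a place $\tau:N\to\bar K\cup\{\infty\}$ is \emph{equivariant} if $g\circ\tau=\tau\circ\beta(g)$ for all $g\in G_K$. It then maps $L$ into $K\cup\{\infty\}$.
\item ``Almost all'' means all but finitely many.
\end{itemize}

\section{Introduction}
Grothendieck's birational anabelian conjectures predict that maps between Galois groups of finitely generated fields come from maps between the fields. The isom-form is due to Neukirch, Uchida and Pop (see \cite{Pop}). The hom-form was proved by Mochizuki, by means of $p$-adic Hodge theory.
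\begin{thm}[cf. Theorem B in \cite{Moc}]\label{thm:moc}
Let $K,L$ be finitely generated regular extensions of a finitely generated field $k$. Every open homomorphism $G_K\to G_L$ over $G_k$ arises from a unique $k$-embedding $L\hookrightarrow K$.
\end{thm}
Sa\"idi and Tamagawa \cite{ST} showed that a number field is determined by $G_K^3$. They proposed an anabelian geometry of finitely generated fields based on $m$-step solvable quotients with $m$ small, and have since announced isomorphism theorems in that direction (see \cite{Sai} for an account of their programme). For homomorphisms between Galois groups of number fields, Corato and Sa\"idi \cite{CS} obtained a conditional result. After the proof of Uchida's conjecture in \cite{OAI}, Mao proved the following.
\begin{thm}[cf. Theorem 1 in \cite{Mao}]\label{thm:mao}
Let $K,L$ be number fields, $m\geq2$, and $\phi_{m+2}:G_K^{m+2}\to G_L^{m+2}$ a homomorphism such that $\phi_2$ has open image. There is a unique $\phi_m$-equivariant embedding $L_m\hookrightarrow K_m$.
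\end{thm}
Our main result treats function fields of any dimension, and loses only one step.
\begin{THM}\label{intro:main}
Let $K,L$ be finitely generated fields, $m\geq3$, and $\phi_{m+1}:G_K^{m+1}\to G_L^{m+1}$ a homomorphism. The following are equivalent:
\begin{enumerate}
\item $\phi_2$ has open image and $\phi_2(\Delta_K)\neq1$;
\item $L$ is a function field and there is a $\phi_m$-equivariant embedding $\tau_m:L_m\hookrightarrow K_m$.
\end{enumerate}
The embedding is unique. If $\mu_\ell\subset L$, in particular if $\ell=2$, the pro-$\ell$ version holds for all $m\geq2$.
\end{THM}
\begin{rem}
For $L$ a function field, the condition $\phi_2(\Delta_K)\neq1$ follows from openness in several cases. It does so in the setting of Theorem~\ref{thm:moc}, which gives a finite-step solvable version of that theorem (Corollary~\ref{cor:rel}). It does so for isomorphisms, so that a function field is determined functorially by its $3$-step solvable pro-$2$ Galois group (Corollary~\ref{cor:isom}). For the groups $G^m$ it also does so when the constant field of $K$ is abelian over $\Q$ (Corollary~\ref{cor:ab}). We do not know whether it can always be omitted; see Remark~\ref{rem:open}.
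\end{rem}
The method also applies to sections.
\begin{THM}\label{intro:section}
Let $K$ be a function field, $L/K$ a regular extension, $m\geq3$, and $s_{m+1}$ a section of $G_L^{m+1}\to G_K^{m+1}$. There is a unique $s_m$-equivariant place $L_m\to K_m\cup\{\infty\}$, and it is the identity on $K_m$. Thus $s_m$ lies in a decomposition group of a $K$-rational valuation of $L$. If $\mu_\ell\subset K$, the pro-$\ell$ version holds for all $m\geq2$.
\end{THM}
For example, a proper geometrically integral $K$-variety $V$ has a rational point as soon as $G^{3,2}_{K(V)}\to G_K^{3,2}$ has a section.

Both theorems follow from one criterion. Fix a prime $\ell$, and write $\Omega'$ for the maximal abelian pro-$\ell$ extension of a field $\Omega$. Let $K$ be finitely generated, $L$ any field, $\Omega/L$ a Galois extension containing $C_\infty$, and
\[
 \beta:G_K\longrightarrow\Gal(\Omega''/L)
\]
a homomorphism. Put $\rho=\chi\circ\beta$. If $F/K$ is finite and $\beta(G_F)$ fixes $f\in\Omega^\times$, the Kummer class of $f$ pulls back to a class $\psi(f)\in H^1(F,\Z_\ell(\rho))$.
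\begin{THM}\label{intro:place}
There is an equivariant place $\Omega'\to\bar K\cup\{\infty\}$ taking some transcendental value if and only if the following hold:
\begin{itemize}
\item[(H1)] $G_K$ has open image in $\Gal(C_\infty'/\Q)$;
\item[(H2)] for some $t\in\Omega\setminus\{0,1\}$, the classes $\psi(t)$ and $\psi(1-t)$ are linearly independent in $H^1(\Delta_F,\Q_\ell(\rho))$.
\end{itemize}
The place is unique.
\end{THM}
When $\Omega'=\Omega$ no step is lost. This covers maximal pro-$\ell$ (with $\mu_\ell\subset L$), prosolvable and absolute Galois groups.

Truncated hom-forms for curves were proved in \cite[\S18]{Moc}, and metabelian isom-forms for curves in \cite{Yam}. In these results only the geometric fundamental group is truncated, and the absolute Galois group of the base is retained. In Theorem~\ref{intro:main} the whole group is truncated and no compatibility with a base field is assumed. Pro-$\ell$ isom-forms for number fields are studied in \cite{Shi}. For absolute Galois groups, Sa\"idi and Tyler \cite{STy} reduced the birational section conjecture over finitely generated fields to number fields. Bresciani \cite{Bre} proved it for sections which remain birational after adjoining a variable to the base, and Pop \cite{Pop2} gave minimalistic refinements of that result.

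We construct the place from $\psi$. Recovering functions from their Kummer classes and their values at points goes back to Uchida, Nakamura and Tamagawa. Producing valuations from the Steinberg relation is the method of rigid elements of Ware and Arason--Elman--Jacob \cite{AEJ}, also used in the work of Bogomolov--Tschinkel, Koenigsmann and Topaz. The difficulty for homomorphisms is that $\psi(t)$ is only a limit of functions and might have infinitely many zeros. To exclude this we use Ihara's description \cite{Iha} of the metabelian fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$, which together with its Galois action fits into three solvable steps. It yields a cup product relation that forces the zeros of $\psi(t)$ to be torsion points on a curve in an abelian variety. Theorems~\ref{thm:moc} and \ref{thm:mao} are not used in the proofs of Theorems~\ref{intro:main}--\ref{intro:place}.

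Section~2 attaches valuations of $\Omega$ to divisors of $K$. Section~3 proves the finiteness of the zeros. Section~4 shows that $\psi(t)$ is the Kummer class of a function, and Section~5 proves Theorem~\ref{intro:place}. Section~6 deduces Theorems~\ref{intro:main} and \ref{intro:section} and the corollaries.

\section{Local Analysis of Kummer Classes}
In Sections~2--5 we keep the notation of Theorem~\ref{intro:place}, and $F$ denotes a sufficiently large finite extension of $K$. We choose generators of $\Z_\ell(1)$ over $\Omega$ and over $\bar K$, and call $\iota$ the isomorphism which matches them.

Let $E\subset\Omega$ be finitely generated. A representation or cocycle of $G_E$ which is trivial on $G_{\Omega''}$ can be restricted to $G_{EL}$ and pulled back to $G_F$. We write $\beta^*$ for this operation. Let $A$ be $\Z_\ell$ or a finite extension of $\Q_\ell$.
\begin{lem}\label{lem:cup}
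Let $\eta:G_E\to A^\times$ be trivial on $G_{\Omega'}$, and let $a\in H^1(E,A(1))$, $c\in H^1(E,A(\eta))$. Then $\beta^*a$ and $\beta^*c$ are defined, and $a\cup c=0$ implies $\beta^*a\cup\beta^*c=0$.
\end{lem}
\begin{proof}
On $G_\Omega$ the cocycle $a$ is a homomorphism with abelian pro-$\ell$ image, so it vanishes on $G_{\Omega'}$. Hence $G_{\Omega'}$ acts trivially on the extension $0\to A(\eta\chi)\to N\to A(\eta)\to0$ defined by $a$. In the same way, every cocycle with values in $A(\eta)$ or $N$ vanishes on $G_{\Omega''}$. Finally, $a\cup c=0$ means that $c$ lifts to $H^1(E,N)$, and a lift can be pulled back.
\end{proof}
In particular, the Steinberg relation \cite{Tat} gives $\psi(f)\cup\psi(1-f)=0$.

We recall two standard facts. First, let $y$ be a discrete valuation of $F$, trivial on $\Q$, with uniformiser $\varpi$ and residue field $F(y)$, and let $\eta$ be unramified at $y$. On the decomposition group, a class $c\in H^1(F,A(\eta))$ has a unique expression $u_y(c)+\kappa(\varpi)\cup e_y(c)$ with
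\[
 u_y(c)\in H^1(F(y),A(\eta)),\qquad e_y(c)\in H^0(F(y),A(\eta\chi^{-1})).
\]
If $e_y(c)=0$, then $c$ is unramified and $u_y(c)$ is its \emph{value} at $y$. If $a\in H^1(F,A(1))$ and $a\cup c=0$, taking residues gives
\begin{equation}\label{eq:res}
 e_y(a)\,u_y(c)=e_y(c)\,u_y(a),
\end{equation}
provided that $A$ is a field or $e_y(c)=0$. The second fact is the following.
\begin{lem}\label{lem:weights}
Let $F=k(X)$ with $X$ smooth, projective and geometrically connected over a finitely generated field $k$. Let $A$ be a field, $\eta:G_k\to A^\times$ a character, and $c\in H^1(F,A(\eta))$.
\begin{enumerate}
\item If $\eta\chi^{-1}$ has infinite order, $c$ is unramified along all divisors of $X$.
\item If $c$ is unramified along all divisors of $X$, its geometric restriction is a $G_k$-homomorphism $h:V_\ell\operatorname{Alb}(X)\to A(\eta)$. If $h=0$, then $c$ comes from $G_k$. This is the case when $\eta$ or $\eta\chi^{-1}$ has finite order.
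\end{enumerate}
\end{lem}
\begin{proof}
In (1) the groups containing $e_y(c)$ vanish. In (2) the class comes from $\pi_1(X)$ by purity. Now use inflation--restriction and the fact that $V_\ell\operatorname{Alb}(X)$ is pure of weight $-1$.
\end{proof}

From now until Proposition~\ref{prop:extend} we assume (H1), and that some $\psi(f)$ is nonzero in $H^1(\Delta_F,\Q_\ell(\rho))$. Inflation and restriction to open subgroups are injective on $H^1$ with $\Q_\ell$-coefficients. Thus (H1) implies that $\psi$ is injective on $\Q^\times\otimes\Q_\ell$.
\begin{lem}\label{lem:rho}
The character $\rho\chi^{-1}$ has finite order.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:weights} with $k$ the constant field of $F$. The class $\log\rho\in H^1(F,\Q_\ell)$ comes from $G_k$, so after enlarging $F$ the character $\rho$ factors through $G_k$. Suppose that $\rho\chi^{-1}$ has infinite order. Then all classes in $H^1(F,\Q_\ell(\rho))$ are unramified on $X$, and $\psi(f)$ exhibits $\Q_\ell(\rho)$ as a quotient of $V_\ell\operatorname{Alb}(X)$. Hence, at almost all primes $v$ of $k$, the character $\rho$ is unramified and $\rho(\operatorname{Frob}_v)\neq Nv$. Every class in $H^1(k,\Q_\ell(\rho))$ is therefore unramified outside a fixed finite set. So this space is finite-dimensional, and so is $H^1(F,\Q_\ell(\rho))$. But the latter contains $\Q^\times\otimes\Q_\ell$.
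\end{proof}
We henceforth take $F$ so large that $\rho=\chi$ on $G_F$. Then $\psi$ is a homomorphism
\[
 \psi:\Omega^\times\longrightarrow\cH:=\varinjlim_F\widehat{F^\times},
\]
and the transition maps in this limit are injective.
\begin{lem}\label{lem:const}
The group $\beta(\Delta_F)$ acts trivially on $C_\infty'$.
\end{lem}
\begin{proof}
It fixes $C_\infty$, so by Kummer theory it suffices to show that $\psi(a)$ vanishes on $\Delta_F$ for $a\in C_\infty^\times$. Let $S\ni\ell$ be a finite set of rational primes outside which $a$ is a unit, and let $G_{C_n,S}$ be the Galois group of the maximal extension of $C_n$ unramified outside $S$. The dimension of $H^2(G_{C_n,S},\Q_\ell(1))$ is less than the number of primes of $C_n$ above $S$, which is bounded in $n$. The dimension of $H^1(G_{C_n,S},\Q_\ell)$ is at least $r_2(C_n)+1$. For large $n$ there is thus a nonzero $x\in H^1(C_n,\Q_\ell)$ with $\kappa(a)\cup x=0$.

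The class $\beta^*x$ is nonzero by (H1), and it comes from the constant field by Lemma~\ref{lem:weights}. So it has nonzero value along every divisor. By Lemma~\ref{lem:cup} and \eqref{eq:res}, $\psi(a)$ is unramified along every divisor, and Lemma~\ref{lem:weights}(2) applies.
\end{proof}

A \emph{divisor of $\bar K$} is a valuation $y:\bar K^\times\to\Q$ whose restriction to $K$ is the normalised valuation of a prime divisor on some normal model over $\Q$. Fix a uniformiser $\varpi\in K$. For $f\in\Omega^\times$, let $e_y(f)\in\Q_\ell$ be the order of $\psi(f)$ at $y$. Let $u_y(f)$ be the value of $\psi(f)-e_y(f)\kappa(\varpi)$ in $\varinjlim\widehat{F(y)^\times}\otimes\Q$. For $b\in\Q^\times$ the class $\psi(b)$ is constant by Lemma~\ref{lem:const}. Hence $e_y(b)=0$, and $b\mapsto[b]:=u_y(b)$ is injective on $\Q^\times\otimes\Q_\ell$.

We use the following theorem \cite[Theorem 2.16]{AEJ}. Let $S\subset H$ be subgroups of $\Omega^\times$ containing $-1$, such that $1+f\in S\cup fS$ for all $f\in\Omega^\times\setminus H$. Then there is a valuation ring $(\cO,\fm)$ of $\Omega$ with $1+\fm\subset S$ and $[H\cO^\times:H]\leq2$.
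\begin{lem}\label{lem:val}
For each divisor $y$ of $\bar K$ there is a valuation ring $(\cO_y,\fm_y)$ of $\Omega$, containing $\Q$, such that $e_y(\cO_y^\times)=0$ and $u_y(1+\fm_y)=0$.
\end{lem}
\begin{proof}
Put $H=\ker e_y$ and $S=H\cap\ker u_y$. Let $f\notin H$, and write $e_a=e_y(f-a)$ and $u_a=u_y(f-a)$ for $a\in\Q$. Since $\frac{f-a}{b-a}+\frac{f-b}{a-b}=1$, formula \eqref{eq:res} gives
\begin{equation}\label{eq:ab}
 e_au_b-e_bu_a=(e_a-e_b)[a-b].
\end{equation}
Multiply by $e_c$ and sum over the cyclic permutations of three distinct numbers $a,b,c$. We obtain
\[
 e_c(e_a-e_b)[a-b]+e_a(e_b-e_c)[b-c]+e_b(e_c-e_a)[c-a]=0,
\]
and the three coefficients have sum zero. The three differences are proportional to pairwise coprime integers. Unless $a,b,c$ form an arithmetic progression in some order, at most one of these integers is $\pm1$. In that case all three coefficients vanish, that is, $e_ae_b=e_be_c=e_ce_a$.

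We have $e_0\neq0$. If $e_b\neq0$ for some $b\neq0$, then $e_c=e_0$ for almost all $c$, and on varying $b$ for all $c$. Then $u_c=u_0$ by \eqref{eq:ab}, so $1+\Q f^{-1}\subset S$. Otherwise \eqref{eq:ab} gives $u_b=[b]$ for all $b\neq0$, so $1+\Q f\subset S$.

The quoted theorem now gives $(\cO,\fm)$, and $\cO^\times\subset H$ because $\Omega^\times/H$ is torsion-free. Put $\cO_y=\Q\cO$, so that $\fm_y=\{f:\Q f\subset\fm\}$. It remains to see that $f\notin H$ is not a unit of $\cO_y$. We may assume $1+\Q f\subset S$. For $b\in\Q^\times$ the element $bf$ is not a unit of $\cO$, and $(bf)^{-1}\in\fm$ would give $e_y(1+bf)=e_y(f)\neq0$. Hence $f\in\fm_y$.
\end{proof}
\begin{defn}
An element $t\in\Omega\setminus\Q$ \emph{takes the value} $a\in\Q$ at $y$ if $t-a\in\fm_y$ and $e_y(t-a)\neq0$. It takes the value $\infty$ if $1/t$ takes the value $0$. It is \emph{dominant} if it takes at least two different values in $\mathbb P^1(\Q)$ as $y$ varies.
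\end{defn}
These notions are compatible with the action of $\operatorname{PGL}_2(\Q)$, and a dominant element is transcendental. By Lemma~\ref{lem:val}, exactly one of the following holds at $y$:
\begin{equation}\label{eq:tri}
\begin{array}{ll}
 t\text{ takes a value }a\in\Q: & e_y(t-b)=0,\ u_y(t-b)=[a-b]\text{ for all }b\neq a;\\
 t\text{ takes the value }\infty: & e_y(t-b)\neq0\text{ and }u_y(t-b)\text{ are independent of }b;\\
 t\text{ takes no value}: & e_y(t-b)=0\text{ for all }b.
\end{array}
\end{equation}
If $t$ is as in (H2), the functions $y\mapsto e_y(t)$ and $y\mapsto e_y(1-t)$ are linearly independent by Lemma~\ref{lem:weights}(2). Hence $t$ is dominant.

\section{Finiteness of the Zeros}
Let $t$ be dominant, and let $y_0,y_1$ be divisors at which it takes different values. Put $d=\operatorname{trdeg}K$. By weak approximation there are $z_1,\dots,z_{d-1}\in K$ whose residues are algebraically independent both at $y_0$ and at $y_1$. Fix $F$ such that $\beta(G_F)$ fixes $t$, and let $k$ be the algebraic closure of $\Q(z_1,\dots,z_{d-1})$ in $F$. Then $F=k(X)$ for a smooth projective geometrically connected curve $X$, and $y_0,y_1$ lie above closed points of $X$.

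By \eqref{eq:tri}, the value of $t$ at $y$ depends only on $y|_F$. For $a\in\mathbb P^1(\Q)$, let $X_a\subset X(\bar k)$ be the set of points at which $t$ takes the value $a$. These sets are disjoint and $G_k$-stable, and at least two are nonempty. We shall prove that they are finite. We need a variant of the Kummer theory of Bashmakov and Ribet \cite{Rib}.
\begin{lem}\label{lem:kummer}
Let $J$ be an abelian variety over a finitely generated field $k$, with Kummer map $\delta:J(k)\to H^1(k,V_\ell J)$. Let $h:V_\ell J\to W$ be a $G_k$-homomorphism to a semisimple representation. If $h(\delta Q)=0$, then a nonzero multiple of $Q$ lies in an abelian subvariety $B$ with $h(V_\ell B)=0$.
\end{lem}
\begin{proof}
After replacing $Q$ by a multiple, the Zariski closure of $\Z Q$ is an abelian subvariety $B$. By Faltings \cite[Chapter VI]{FW}, $V_\ell B$ is semisimple with commutant $\operatorname{End}_k(B)\otimes\Q_\ell$. Choose $\epsilon$ in this algebra with the same kernel as $h|_{V_\ell B}$. As $W$ is semisimple, $\epsilon$ factors equivariantly through $h$, so $\epsilon(\delta Q)=0$. The maps
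\[
 \operatorname{End}_k(B)\otimes\Q_\ell\xrightarrow{\ \epsilon\mapsto\epsilon Q\ }B(k)\otimes\Q_\ell\xrightarrow{\ \delta\ }H^1(k,V_\ell B)
\]
are injective, the first by density and the second because $B(k)$ is finitely generated. Hence $\epsilon=0$.
\end{proof}
\begin{thm}\label{thm:finite}
Every $X_a$ is finite.
\end{thm}
\begin{proof}
Applying an element of $\operatorname{PGL}_2(\Q)$ to $t$, we may assume that $a=0$ and that $X_0,X_1$ are nonempty. Put $U=\operatorname{Spec}\Q[t,1/t,1/(1-t)]$ and $\Delta=G_{F\bar k}\subset\Delta_F$.

\emph{Step 1: the metabelian fundamental group.} Let $\Pi$ be the maximal metabelian pro-$\ell$ quotient of $\pi_1(U_{\bar\Q})$, at the standard tangential base point at $0$, with inertia generators $x_0,x_1$. Its commutator subgroup is free of rank one over $\Lambda=\Z_\ell[[\Pi^{\rm ab}]]$, with basis $w=[x_0,x_1]$ (see \cite{Iha}). An element of $G_{C_\infty}$ fixes $x_0$ and sends $x_1$ to $(\alpha w)x_1$ for some $\alpha\in\Lambda$. It therefore acts on $\Lambda w$ as multiplication by $1+(x_0-1)\alpha$, and this multiplier determines $\alpha$. Thus $G_{C_\infty}$ acts on $\Pi$ through an abelian pro-$\ell$ group, and $G_{C'_\infty}$ acts trivially.

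Projection from $\Pi\times G_{C'_\infty}$ now gives a homomorphism $p:\pi_1(U_{C'_\infty})\to\Pi$. Its abelianisation is given by the Kummer characters of $t$ and $1-t$, since these vanish on the tangential section. So $p$ maps $G_{\Omega'}$ into $\Lambda w$ and kills $G_{\Omega''}$. By Lemma~\ref{lem:const}, the composite $p\beta:\Delta\to\Pi$ is defined. Inertia at $X_0$ and $X_1$ shows that its image in $\Pi^{\rm ab}$ is open. Choose $g_0,g_1\in\Delta$ mapping to $x_0^q,x_1^q\in\Pi^{\rm ab}$ for some $q\geq1$. Then
\[
 p\beta([g_0,g_1])=Rw,
\]
where $R\in\Lambda$ has augmentation $q^2$. In particular $R\neq0$.

\emph{Step 2: a cup product relation.} Let $\xi:\Pi^{\rm ab}\to A^\times$ be a character of order dividing $\ell^n$, where $A=\Q_\ell(\mu_{\ell^n})$, which is nontrivial on $x_0$, $x_1$ and $x_0x_1$. Using the Kummer characters of $t$ and $1-t$, extend it to $\pi_1(U_{C_n})$. The group $H^i(U_{\bar\Q},A(\xi))$ vanishes for $i\neq1$. For $i=1$ it is a line in the cohomology of a Fermat curve, on which $G_{C_n}$ acts by a Jacobi sum character $j_\xi$ of weight one. The reduction of $j_\xi$ occurs in $H^1(U_{\bar\Q},\mathbb F_\ell)=\mathbb F_\ell(-1)^2$, so it is trivial. Hence $j_\xi$ factors through $\Gal(C'_\infty/C_n)$, and $\eta_\xi=\xi j_\xi^{-1}$ is trivial on $G_{\Omega'}$.

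By the Hochschild--Serre spectral sequence, $H^1(U_{C_n},A(\eta_\xi))$ is a line, say with generator $c_\xi$, and cup product with $c_\xi$ is an isomorphism
\[
 H^1(C_n,A(1))\xrightarrow{\ \sim\ }H^2(U_{C_n},A(\eta_\xi\chi)).
\]
So $(\kappa(t)-\gamma_\xi)\cup c_\xi=0$ for some $\gamma_\xi\in H^1(C_n,A(1))$. By Lemma~\ref{lem:cup}, over $F(\mu_{\ell^n})$ we have
\begin{equation}\label{eq:fermat}
 (\psi(t)-\beta^*\gamma_\xi)\cup\beta^*c_\xi=0.
\end{equation}
Here $\beta^*\gamma_\xi$ and $j_\xi\circ\beta$ are trivial on $\Delta_F$, by Lemma~\ref{lem:const}.

\emph{Step 3: nonvanishing.} The geometric restriction of $c_\xi$ comes from a nonzero class $\bar c_\xi\in H^1(\Pi,A(\xi))$. We have $\bar c_\xi(w)\neq0$, because $H^1(\Pi^{\rm ab},A(\xi))=0$. On $\pi_1(U_{C'_\infty})$ the classes $c_\xi$ and $p^*\bar c_\xi$ agree, because they agree geometrically and $H^0(U_{\bar\Q},A(\xi))=0$. Therefore
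\[
 \beta^*c_\xi([g_0,g_1])=\xi(R)\,\bar c_\xi(w).
\]
A nonzero element of $\Lambda$ is nonzero at some character of finite order. Applying this to $R(x_0^{\ell^r}-1)(x_1-1)(x_0x_1-1)$ for growing $r$, we find infinitely many $\xi$ as in Step~2 with $\xi(R)\neq0$. Since $\Delta$ has open image in $\Pi^{\rm ab}$, we may choose three of them, $\xi_1,\xi_2,\xi_3$, whose pullbacks to $\Delta$ are distinct. We use the same $n$ for all three.

\emph{Step 4: torsion points.} Let $\tilde k(\tilde X)$ be the extension of $F(\mu_{\ell^n})$ cut out by the $\xi_i\circ\beta$, where $\tilde X$ is a smooth projective geometrically connected curve over $\tilde k$. Let $J$ be its Jacobian. Over this field $\eta_{\xi_i}\circ\beta$ becomes the character $\theta_i=j_{\xi_i}^{-1}\circ\beta$ of $G_{\tilde k}$. The character $j_{\xi_i}\chi$ has nonzero weight, so $\theta_i\chi^{-1}=(j_{\xi_i}\chi)^{-1}\circ\beta$ has infinite order by (H1). By Lemma~\ref{lem:weights}, the class $c_i=\beta^*c_{\xi_i}$ is unramified on $\tilde X$ and defines $h_i:V_\ell J\to A(\theta_i)$.

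Each $h_i$ is nonzero by Step~3, and $\Delta$ acts on the $h_i$ by three distinct characters. So $h=(h_1,h_2,h_3)$ has rank at least three. Let $B$ be the largest abelian subvariety of $J_{\bar k}$ with $h(V_\ell B)=0$. Then $\dim J/B\geq2$.

At a point $P$ of $\tilde X$ above $X_0$, the class $\psi(t)-\beta^*\gamma_{\xi_i}$ has nonzero order. By \eqref{eq:fermat} and \eqref{eq:res}, the value of $c_i$ at $P$ is zero. Fix one such point $P_0$. Over a field of definition of $P$ and $P_0$, the difference of the values of $c_i$ at these points is $h_i(\delta(P-P_0))$. By Lemma~\ref{lem:kummer}, $P-P_0$ is torsion in $J/B$.

The image of $\tilde X$ under $P\mapsto P-P_0$ is a curve which generates $J/B$, so it is not a translate of an elliptic curve. By Raynaud's theorem \cite{Ray} it contains only finitely many torsion points. Hence $X_0$ is finite.
\end{proof}

\section{From Kummer Classes to Functions}
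We keep the notation of Section~3 and use two further Diophantine theorems.
\begin{itemize}
\item An irreducible curve in $\mathbb G_m^2$ which is not a coset of a subtorus has at most $22V$ torsion points, where $V$ is the area of its Newton polygon \cite{BS}. This bound is unchanged by translation.
\item Let $Y$ be a smooth projective geometrically connected curve over a finitely generated field $k$, and let $g\in k(Y)$ be nonconstant. Suppose that $g$ maps infinitely many points of $Y(k)$ into a finitely generated subgroup of $k^\times$. Then $Y\simeq\mathbb P^1_k$, and $g$ has exactly one geometric zero and one geometric pole. This is Siegel's theorem over finitely generated rings \cite[Chapter 8]{Lan}, applied to $g^{-1}(\mathbb G_m)$.
\end{itemize}
\begin{prop}\label{prop:T}
The isomorphism $\iota$ can be chosen so that $\psi=\kappa$ on $\Q^\times$. With this choice, for every dominant $t$ there is a transcendental $T\in\bar K$ such that
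\[
 \psi(t-b)=\kappa(T-b)\quad\text{in }\cH\qquad(b\in\Q).
\]
Moreover $\rho=\chi$ on $G_K$, and $\psi(\beta(g)f)=g\psi(f)$ for $g\in G_K$ and $f\in\Omega^\times$.
\end{prop}
\begin{proof}
The assertion is invariant under $\operatorname{PGL}_2(\Q)$, so we may assume that $X_0$ and $X_\infty$ are nonempty. In Steps~1--4 we work in $\cH\otimes\Q$. Put $\Psi_b=\psi(t-b)$. By \eqref{eq:tri}, the divisor of $\Psi_b$ has support $X_b\cup X_\infty$, and
\begin{equation}\label{eq:values}
 \Psi_b=\psi(a-b)\ \text{ on }X_a\quad(a\neq b,\infty),\qquad \Psi_b-\Psi_{b'}=0\ \text{ on }X_\infty .
\end{equation}

\emph{Step 1: the $\Psi_b$ lie in $F^\times\otimes\Q_\ell$.} If $X_b$ and $X_{b'}$ are empty, then $\Psi_b-\Psi_{b'}$ is unramified, hence constant by Lemma~\ref{lem:weights}. Comparing its values on $X_0$ and $X_\infty$ gives $b'=\pm b$. So almost all $X_a$ are nonempty.

The set $X^\circ=X\setminus(X_b\cup X_\infty)$ is open by Theorem~\ref{thm:finite}, and $\operatorname{Pic}(X^\circ)$ is finitely generated. By the Kummer sequence, $\Psi_b$ is the sum of an element of $\cO(X^\circ)^\times\otimes\Q_\ell$ and a constant $c_b\in\widehat{k^\times}\otimes\Q$. Evaluate at $X_a$ and take norms to $k$. This gives $\psi(a-b)\equiv c_b$ modulo $k^\times\otimes\Q_\ell$ for almost all $a$. A homomorphism on $\Q^\times$ which is constant outside a finite set is trivial. Hence $\psi(\Q^\times)\subset k^\times\otimes\Q_\ell$ and $\Psi_b\in F^\times\otimes\Q_\ell$.

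\emph{Step 2: the points of the $X_a$ have bounded degree.} Applying a $\Q$-linear form $\nu:\Q_\ell\to\Q$ to the coefficients gives $\Psi_b^\nu\in F^\times\otimes\Q$ and $\psi^\nu:\Q^\times\to k^\times\otimes\Q$, which again satisfy \eqref{eq:values}. For suitable $\nu$ the divisor of $\Psi_b^\nu$ has support exactly $X_b\cup X_\infty$. Let $\Gamma\subset F^\times$ be the group of functions whose class lies in the span of all the $\Psi_b^\nu$. If $g\in\Gamma$, then for almost all $a$ the values of $g$ on $X_a$ lie in $\bar k^\times$ and differ from each other by roots of unity.

The group $\Gamma$ contains two functions with linearly independent divisors. They map $X$, with fibres of bounded size, to a curve in $\mathbb G_m^2$ which is not a coset. They send almost every $X_a$ into one coset of the torsion subgroup. By \cite{BS}, $|X_a|$ is bounded. As $X_a$ is $G_k$-stable, its points have bounded degree over $k$, and so do the roots of unity above. There is thus an $N\geq1$ such that, for every $g\in\Gamma$ and almost all $a$, the function $g^N$ is constant on $X_a$ with value in $k$.

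\emph{Step 3: a coordinate.} Let $\pi:X\to Y$ be the finite map of curves with $k(Y)=k(g^N:g\in\Gamma)$. Finitely many $g^N$ generate $k(Y)$, so $\pi(X_a)\subset Y(k)$ for almost all $a$. Also $\Psi_b\in k(Y)^\times\otimes\Q_\ell$.

Fix $b$, and choose $\nu$ and $g\in\Gamma$ such that $g$ has class $\Psi_b^\nu$ and its divisor has support $X_b\cup X_\infty$. For large $j$, the value of $g^N$ on $X_{b+2^j}$ is an element of $k^\times$ with class $jN\psi^\nu(2)$. These values lie in a finitely generated group. By Siegel's theorem $Y\simeq\mathbb P^1_k$, and $X_b\cup X_\infty$ is the union of two fibres of $\pi$. Comparing two values of $b$, we see that $X_\infty$ is a union of fibres. Taking $b=0$, we see that it is a single fibre. Hence every $X_b$ is a single fibre too, and all these fibres lie above rational points.

Let $z$ be a coordinate on $Y$ with its pole at $\pi(X_\infty)$, and put $\sigma(b)=z(X_b)$. The map $\sigma:\Q\to k$ is injective. By \eqref{eq:tri} and \eqref{eq:values}, there are $\lambda\in\Q_\ell^\times$ and a constant $c$, independent of $a$ and $b$, such that
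\begin{equation}\label{eq:sigma}
 \Psi_b=\lambda\kappa(z-\sigma(b))+c,\qquad \psi(a-b)=\lambda\kappa(\sigma(a)-\sigma(b))+c .
\end{equation}

\emph{Step 4: $\sigma$ is affine.} Put $n=|\mu(k)|$ and fix $r\in\Q$. By \eqref{eq:sigma},
\[
 (\sigma(a+r)-\sigma(b+r))^n=(\sigma(a)-\sigma(b))^n .
\]
Taking $b=0$, we find $\zeta_r\in\mu(k)$ and $d_r\in k$ with $\sigma(a+r)=\zeta_r\sigma(a)+d_r$ for infinitely many $a$. For every $b$, the polynomials $(\zeta_rZ+d_r-\sigma(b+r))^n$ and $(Z-\sigma(b))^n$ then agree at infinitely many points. Hence $\sigma(b+r)=\zeta_r\sigma(b)+d_r$ for all $b$. It follows that $r\mapsto\zeta_r$ is a homomorphism from $\Q$ to a finite group, so it is trivial, and then $r\mapsto d_r$ is additive. After an affine change of coordinate we have $\sigma(b)=b$. Call this coordinate $T$. Taking $a-b=1$ in \eqref{eq:sigma} gives $c=0$.

\emph{Step 5: integral coefficients.} Let $\Sigma\subset\Q(t)^\times$ be generated by $\Q^\times$ and the $t-b$. For almost all $a$, the function $T-a$ has a simple zero $P_a$ on $X$. The order of $\psi(t-a)\in\widehat{F^\times}$ there is $\lambda$, so $\lambda\in\Z_\ell$. We have shown that
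\[
 \zeta(s)=\psi(s(t))-\lambda\kappa(s(T))\qquad(s\in\Sigma)
\]
lies in the finite torsion subgroup $\mu_{\ell^\infty}(k)$ of $\widehat{F^\times}$. If $\ell\mid\lambda$, then $\psi(\Q^\times)$ is finite modulo $\ell$, contrary to (H1). So $\lambda$ is a unit. It is determined by $\psi|_{\Q^\times}$, hence independent of $t$, and we rescale $\iota$ to make $\lambda=1$.

Apply \eqref{eq:res} at $P_a$, with coefficients in $\Z_\ell$, to the Steinberg relation for $f=(t-a)/(b-a)$. The class $\psi(f)$ has order one and $\psi(1-f)$ has order zero, so the latter has value zero. Since $(b-T)/(b-a)$ equals $1$ at $P_a$, this says that $\zeta(b-t)=\zeta(b-a)$. This holds for almost all $a$. So $\zeta$ vanishes on $\Q^\times$, and then on $\Sigma$.

Finally, functoriality gives $\psi(\beta(g)f)=(\rho\chi^{-1})(g)\cdot g\psi(f)$. Taking $f=2$ shows that $\rho=\chi$.
\end{proof}

\section{From Functions to a Place}
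We now assume (H2), and normalise $\iota$ as in Proposition~\ref{prop:T}. We shall use the following observation several times:
\begin{equation}\label{eq:roots}
 \text{if $(x'-b)/(x-b)$ is a root of unity for infinitely many $b\in\Q$, then $x'=x$.}
\end{equation}
Indeed, $\mu(\Q(x,x'))$ is finite, so one root of unity occurs twice, and subtracting the two equations shows that it is $1$.

Say that $f\in\Omega$ has \emph{image} $\tau(f)\in\bar K$ if $\psi(f-b)=\kappa(\tau(f)-b)$ for almost all $b\in\Q$. By \eqref{eq:roots} the image is unique if it exists. Hence $\tau$ is equivariant, and $\tau(bf+c)=b\tau(f)+c$ for $b,c\in\Q$. By Proposition~\ref{prop:T} and \eqref{eq:tri}, $f$ is dominant if and only if it has a transcendental image, and then the defining formula holds for every $b$.

Fix a dominant $t$, with $T=\tau(t)$ and $X$ as above.
\begin{lem}\label{lem:O}
There is a valuation ring $(\cO,\fm)$ of $\Omega$ containing $\Q$ such that $\psi(\cO^\times)\subset\kappa(\bar K^\times)$. It can be chosen so that $f$ is dominant if and only if $f\in\cO^\times$ and $\psi(f)=\kappa(x)$ with $x$ transcendental.
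\end{lem}
\begin{proof}
For $a\in\Q$, choose a divisor $y_a$ above a zero of $T-a$ on $X$, and put $\cO_a=\cO_{y_a}[1/(t-a)]$. Suppose that $f\in\cO_a\setminus\cO_b$. For all large $n$, the element $g=f(t-a)^n(t-b)^n$ takes the value $0$ at $y_a$ and the value $\infty$ at $y_b$, so it is dominant. Then $y_b(\tau g)=e_{y_b}(f)+n\,y_b(T-b)$ is positive for large $n$, whence $e_{y_b}(g-1)=0$. This contradicts \eqref{eq:tri}. So all the $\cO_a$ are equal; call this ring $\cO$.

Let $f\in\cO^\times$ and $s=(t-a)/(t-b)$ with $a\neq b$. For large $n$, the element $g=fs^n$ takes the values $0$ at $y_a$ and $\infty$ at $y_b$. So $g$ is dominant, and $\psi(f)=\kappa(x)$ for some $x\in\bar K^\times$. Suppose that $x$ is transcendental, and let $y,y'$ be a zero and a pole of $x$. We may choose $a,b$ so that $s$ is a unit of both $\cO_y$ and $\cO_{y'}$. Then $\tau(g)$ has a zero at $y$ and a pole at $y'$. By \eqref{eq:tri}, $g$ takes the values $0$ and $\infty$ there, and hence so does $f$.

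Conversely, let $f$ be dominant, and suppose that $f\in\fm$. Then $1-bf\in1+\fm_{y_a}$ for all $a,b\in\Q$. By Lemma~\ref{lem:val}, $1-b\tau(f)$ is a unit at $y_a$ whose residue is a root of unity. As $b$ is arbitrary, $\tau(f)$ vanishes at every $y_a$. This is impossible for a nonzero function on a finite cover of $X$. The same applies to $1/f$, so $f\in\cO^\times$.
\end{proof}
\begin{lem}\label{lem:diff}
If $f,g$ are dominant and $\tau f\neq\tau g$, then $f-g\in\cO^\times$ and $\psi(f-g)=\kappa(\tau f-\tau g)$.
\end{lem}
\begin{proof}
The element $(\tau f-c)/(\tau g-c)$ is transcendental for all but at most one $c\in\Q$. For these $c$, the element $r_c=(f-c)/(g-c)$ is dominant by Lemma~\ref{lem:O}, and $\tau(r_c)=\zeta_c(\tau f-c)/(\tau g-c)$ for a root of unity $\zeta_c$. Hence $f-g=(g-c)(r_c-1)$ is a unit, and
\[
 \psi(f-g)=\kappa(x_c),\qquad x_c=\zeta_c(\tau f-c)-(\tau g-c).
\]
By equivariance, all $\zeta_c$ and $x_c$ lie in one finite extension of $K$. So the pair $(\zeta_c,x_c)$ takes only finitely many values. If it is the same for two different $c$, then $\zeta_c=1$, which proves the formula.
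\end{proof}
\begin{prop}\label{prop:extend}
The map $\tau$ defines an equivariant place of $\Omega$ with valuation ring $\cO$. It extends to an equivariant place of $\Omega'$.
\end{prop}
\begin{proof}
Let $f,g$ be dominant. Lemma~\ref{lem:diff}, applied to $f$ and $bg$, shows that $f/g$ has image $\tau f/\tau g$. If $f\in\cO^\times$, then $ft^n$ and $t^n$ are dominant for large $n$. So $\tau$ is defined on $\cO^\times$, and $\psi=\kappa\circ\tau$ there. Writing $f_1f_2=(f_1t^n)/(f_2^{-1}t^n)$ shows that $\tau$ is multiplicative. If $f\in1+\fm$, then $ft^n-t^n$ is not a unit, so $\tau(f)=1$ by Lemma~\ref{lem:diff}.

Thus $\tau$ induces a multiplicative map $\cO/\fm\to\bar K$ which commutes with $x\mapsto x+1$. Such a map is a field embedding. The group $\cO^\times$ consists of the quotients of dominant elements, so it is stable under $\beta(G_K)$. Hence the place is equivariant.

For $\zeta\in\mu_{\ell^\infty}$, the class $\kappa(\zeta)$ is the coboundary of $\zeta$ in the sequence $0\to\Z_\ell(1)\to\Q_\ell(1)\to\mu_{\ell^\infty}\to0$. Therefore $\kappa(\tau\zeta)=\psi(\zeta)=\kappa(\iota\zeta)$, and $\tau$ induces $\iota$ on $\Z_\ell(1)$.

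Let $R(f)$ be the $\Z_\ell(1)$-torsor of compatible systems of $\ell$-power roots of $f$. For $f\in\cO^\times$, the equality $\psi(f)=\kappa(\tau f)$ gives an isomorphism of torsors $i_f:R(f)\to R(\tau f)$ which is equivariant for an open subgroup of $G_K$. It is unique, because open subgroups of $G_K$ have no invariants in $\Z_\ell(1)$. Uniqueness implies that $i_f$ is multiplicative in $f$ and that
\begin{equation}\label{eq:torsor}
 i_{\beta(g)f}\circ\beta(g)=g\circ i_f\qquad(g\in G_K).
\end{equation}
The group $M=\Gal(\Omega'/\Omega)=\Hom(\Omega^\times,\Z_\ell(1))$ acts transitively on the places of $\Omega'$ extending $\tau$. The stabiliser is the inertia group $\Hom(\Omega^\times/\cO^\times,\Z_\ell(1))$. Since $\Omega^\times/\cO^\times$ is torsion-free, the quotient of $M$ by inertia is $\Hom(\cO^\times,\Z_\ell(1))$. Consequently, the extensions of $\tau$ correspond bijectively to the multiplicative families of torsor isomorphisms $R(f)\to R(\tau f)$, for $f\in\cO^\times$. Let $\tilde\tau$ correspond to $(i_f)$. By \eqref{eq:torsor}, the extension $g^{-1}\tilde\tau\beta(g)$ corresponds to the same family, so it equals $\tilde\tau$.
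\end{proof}
The next lemma requires neither (H1) nor (H2).
\begin{lem}\label{lem:unique}
A homomorphism $G_K\to\Gal(\Omega'/L)$ admits at most one equivariant place of $\Omega'$. If there is one which takes a transcendental value, then (H1) and (H2) hold.
\end{lem}
\begin{proof}
Let $\tilde\tau$ be an equivariant place, and use it to define $\iota$. Then $\rho=\chi$, and $\psi=\kappa\circ\tilde\tau$ on the units in $\Omega$. The equality $\psi=\kappa$ on $\Q^\times$ shows that $\iota$ does not depend on $\tilde\tau$. By \eqref{eq:roots}, two equivariant places agree on every $f\in\Omega$ at which both are finite. Replacing $f$ by $1/(f-b)$, we see that they agree on $\Omega$. Both induce the family $(i_f)$, so they agree on $\Omega'$.

The restriction of $\tilde\tau$ to $C'_\infty$ is an equivariant embedding, which gives (H1). If $\tilde\tau$ takes a transcendental value, it takes one at some $t\in\Omega$, and this $t$ satisfies (H2).
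\end{proof}
Proposition~\ref{prop:extend} and Lemma~\ref{lem:unique} prove Theorem~\ref{intro:place}.

\section{The \texorpdfstring{$m$}{m}-step Solvable Hom-form and Section Conjecture}
\begin{lem}\label{lem:open}
In the setting of Theorem~\ref{intro:place}, let $L$ be finitely generated. Suppose that $G_K$ has open image and $\Delta_K$ has nontrivial image in $\Gal(\Omega'/L)$. Then (H1) and (H2) hold, and the place is an embedding.
\end{lem}
\begin{proof}
Openness gives (H1), and shows that $\psi$ is injective on $\Omega^\times\otimes\Q_\ell$. Suppose that every $\psi(f)$ vanishes in $H^1(\Delta_F,\Q_\ell(\rho))$ for large $F$. These classes are then inflated from $G_F/\Delta_F$, so for $g\in\Delta_K$ we have $\psi(\beta(g)f)=\rho(g)\psi(f)$ modulo torsion. Taking $f=2$ gives $\rho(g)=1$. Thus $\beta(g)f/f$ is always a root of unity, and $\beta(g)$ fixes $\Omega$ by \eqref{eq:roots}. The Kummer character of each $f\in\Omega^\times$ is now a homomorphism $\Delta_K\to\Z_\ell(1)$ vanishing on an open subgroup, so it is zero. Hence $\beta(\Delta_K)$ fixes $\Omega'$, a contradiction.

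The results of Section~2 therefore apply, and by Lemma~\ref{lem:weights} some $e_y$ is nonzero. Choose $f\in\fm_y$ with $e_y(f)\neq0$, and put $t=1+f$. The class $\psi(t)$ is not torsion, but its value at $y$ is zero. So it does not come from the constant field, and $e_{y'}(t)\neq0$ for some $y'$. Since $e_y(t)=0\neq e_y(1-t)$, condition (H2) holds. Finally, $\psi$ vanishes on $1+\fm$, so injectivity forces $\fm=0$.
\end{proof}
For a prime $r$, write $L_j^{(r)}$ for the maximal abelian pro-$r$ extension of $L_j$. The compositum of these fields is $L_{j+1}$.
\begin{lem}\label{lem:glue}
Let $m\geq3$ and $\beta:G_K\to G_L^{m+1}$. There is at most one equivariant place of $L_m$. It exists if (H1) and (H2) hold for some prime $\ell$ with $\Omega=L_1$.
\end{lem}
\begin{proof}
The extensions of a place of $L_j$ to $L_{j+1}$ form a torsor under $\Gal(L_{j+1}/L_j)$ modulo inertia, and this group is the product of its Sylow subgroups. Hence places of the fields $L_j^{(r)}$ which agree on $L_j$ glue uniquely to a place of $L_{j+1}$. Uniqueness now follows from Lemma~\ref{lem:unique}.

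Theorem~\ref{intro:place} at $\ell$, with $\Omega=L_{m-1}$, gives an equivariant place $\tau$ of $L_{m-1}$ taking a transcendental value on $L$. Since $L_1^{(r)}\subset L_{m-1}$, Lemma~\ref{lem:unique} gives (H1) and (H2) at every prime $r$. So there is an equivariant place $\tau_r$ of $L_{m-1}^{(r)}$. By Lemma~\ref{lem:unique}, it agrees with $\tau$ on $L_{m-2}^{(p)}$ for every prime $p$, hence on $L_{m-1}$. The $\tau_r$ therefore glue, and the result is equivariant because the gluing is unique.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{intro:main}]
Assume (1). The group $\Delta_K$ acts nontrivially on some $L_1^{(\ell)}$, so Lemma~\ref{lem:open} applies with $\Omega=L_1$. In particular $L$ is not a number field. Lemma~\ref{lem:glue} gives a unique equivariant place of $L_m$. By uniqueness it restricts to the embedding of Lemma~\ref{lem:open}, so it is an embedding. Its image lies in $K_m$ by equivariance.

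In the pro-$\ell$ version we have $C_\infty\subset L_{1,\ell}$ and $L_{j,\ell}'=L_{j+1,\ell}$. Apply Lemma~\ref{lem:open} with $\Omega=L_{1,\ell}$, and then Theorem~\ref{intro:place} with $\Omega=L_{m-1,\ell}$.

Conversely, an embedding of function fields induces open homomorphisms $G_K\to G_L$ and $\Delta_K\to\Delta_L$. The image of $\Delta_L$ in $G_L^1$ is infinite, and so is its image in $G_L^{1,\ell}$ when $\mu_\ell\subset L$. This gives (1).
\end{proof}
\begin{proof}[Proof of Theorem~\ref{intro:section}]
Through the section, $G_K$ acts on $K_{m+1}\subset L_{m+1}$ in the usual way. So (H1) holds, and (H2) holds for any transcendental $t\in K$. Lemma~\ref{lem:glue}, or Theorem~\ref{intro:place} in the pro-$\ell$ version, gives the place and its uniqueness. Its restriction to $K_m$ is equivariant, so it is the identity by the same uniqueness statement for $K_m$.
\end{proof}
\begin{cor}\label{cor:rel}
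Let $K$ and $L\neq k$ be finitely generated regular extensions of a finitely generated field $k$, and let $m\geq3$. Let $\phi_{m+1}:G_K^{m+1}\to G_L^{m+1}$ be a homomorphism over $G_k^{m+1}$ such that $\phi_2$ has open image. There is a unique $\phi_m$-equivariant embedding $L_m\hookrightarrow K_m$, and it is the identity on $k_m$. If $\mu_\ell\subset k$, the pro-$\ell$ version holds for $m\geq2$.
\end{cor}
\begin{proof}
If $\phi_2(\Delta_K)=1$, then $\phi_2$ factors through a section of $G_L^2\to G_k^2$. This projection has infinite kernel, so $\phi_2$ would not be open. Hence Theorem~\ref{intro:main} applies. The assertion about $k_m$ follows from Lemmas~\ref{lem:unique} and \ref{lem:glue}.
\end{proof}
\begin{cor}\label{cor:isom}
Let $K$ be a function field and $L$ a finitely generated field. Every isomorphism $G_K^{3,2}\xrightarrow{\sim}G_L^{3,2}$ is induced at depth two by a unique isomorphism $L_{2,2}\xrightarrow{\sim}K_{2,2}$, which maps $L$ onto $K$. Likewise, for $m\geq3$, every isomorphism $G_K^{m+1}\xrightarrow{\sim}G_L^{m+1}$ is induced at depth $m$ by a unique isomorphism $L_m\xrightarrow{\sim}K_m$.
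\end{cor}
\begin{proof}
Theorem~\ref{intro:main} applies to the isomorphism and shows that $L$ is a function field. It then applies to the inverse. The two embeddings are inverse to each other by uniqueness.
\end{proof}
\begin{cor}\label{cor:ab}
Let $L$ be a function field, and let $K$ be a finitely generated field whose constant field $k$ is abelian over $\Q$. If $m\geq3$ and $\phi_{m+1}:G_K^{m+1}\to G_L^{m+1}$ has open image at depth two, then $\phi_m$ is induced by a unique embedding $L_m\hookrightarrow K_m$.
\end{cor}
\begin{proof}
By Theorem~\ref{intro:main}, we need only exclude that $\phi_2$ factors through $G_k$. Suppose that it does, and let $\alpha:G_k\to G_\Q^2$ be the resulting composite. Write $N$ for the maximal metabelian extension of $\Q$.

A smooth closed point on a model of $K$ gives a section of $G_K\to G_k$ over $G_{k'}$, for some finite Galois extension $k'/k$. So $\alpha|_{G_{k'}}$ lifts to $G_\Q^4$. By Theorem~\ref{thm:mao} there is a unique $G_{k'}$-equivariant embedding $\sigma:N\to\bar k$. For $g\in G_k$, the embedding $g^{-1}\sigma\alpha(g)$ is also $G_{k'}$-equivariant. Hence $\sigma$ is $G_k$-equivariant, and $\ker\alpha=G_N$.

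This is the commutator subgroup of $G_{\Q^{\rm ab}}\subset G_k$, so it has trivial image in $G_L^1$. On the other hand, $\phi_2(\ker\alpha)$ is open in the kernel of $G_L^2\to G_\Q^2$, which has infinite image in $G_L^1$. This is a contradiction.
\end{proof}
\begin{rem}
The loss of one step cannot be avoided in general. Let $L=\Q(t)$ and $n\geq4$. The group-theoretic construction at the end of \cite[\S5]{Mao} gives $G_L^n=M\rtimes H$, with $M$ a pro-$5$ subgroup of $\Gal(L_n/L_{n-1})$. Here $M\neq1$, because it surjects onto the corresponding subgroup of $G_\Q^n$. Inversion on $M$ defines an automorphism of $G_L^n$ which is the identity at depth $n-1$. An equivariant embedding $L_n\to L_n$ would be the identity on $L_{n-1}$ by uniqueness. It would then lie in the abelian group $\Gal(L_n/L_{n-1})$ and centralise $M$, which is impossible.
\end{rem}
\begin{rem}\label{rem:open}
By Theorem~\ref{intro:main}, an open homomorphism to the Galois group of a function field can fail to come from an embedding only if it factors at depth two through the Galois group of a number field. We have not excluded this when the constant field of $K$ is arbitrary. Our argument needs a divisor along which $\psi$ ramifies, so it says nothing about such maps, or about birational sections over number fields. We also leave open whether a homomorphism given only at depth two suffices to produce an embedding $L\hookrightarrow K$.
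\end{rem}

\end{document}
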